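\documentclass[reqno, 12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
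\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Pencils of conics and quadrics without nilsequences]
{Rational points on pencils of conics and quadrics\\ without nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning, Matthiesen and Skorobogatov proved that rational points are dense
in the Brauer--Manin set of a pencil of conics or quadrics over $\QQ$ whose
degenerate fibres lie above rational points. We give a short proof which uses
neither nilsequences nor the inverse theorem for the Gowers norms. Its
deepest analytic input is the prime number theorem in progressions to a fixed
modulus.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

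A conic bundle surface over $\QQ$ is a smooth projective surface $X$ with a
dominant morphism $\pi:X\to\PP^1_\QQ$ whose fibres are conics. A conjecture
of Colliot-Th\'el\`ene and Sansuc \cite{CS79} predicts that $X(\QQ)$ is dense
in $X(\A)^{\Br}$, the set of adelic points orthogonal to $\Br(X)$. It is
known to follow from Schinzel's hypothesis, by a method introduced in
\cite{CS82} and given a general form in \cite{CSD}. For a long time
unconditional results, such as \cite{CSSD} and \cite{SS}, required the number
of degenerate fibres to be small.

Browning, Matthiesen and Skorobogatov \cite[Thm.~1.1]{BMS} removed this
restriction when the degenerate fibres are defined over $\QQ$. The purpose of
this note is to give a simpler proof of their theorem.

\begin{theorem}\label{t:main}
Let $\pi:X\to\PP^1_\QQ$ be a conic bundle surface with at least one
degenerate fibre. Suppose that each degenerate fibre lies above a point of
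$\PP^1(\QQ)$. Then $X(\QQ)$ is dense in $X(\A)^{\Br}$ and Zariski dense in
$X$.
\end{theorem}

The proof in \cite{BMS} uses descent to pass to the varieties
$\V\subset\AA_\QQ^{2r+s}$ with equations
\begin{equation}\label{eq:V}
x_i^2-a_iy_i^2=f_i(u_1,\dots,u_s)\neq 0,\quad i=1,\dots,r.
\end{equation}
Here $s\geq2$, the $a_i\in\QQ^*$ are non-squares and the $f_i$ are pairwise
non-proportional linear forms over $\QQ$. We shall not need descent, but in
\S\ref{s:V} we also recover the result on $\V$, which is
\cite[Thm.~1.2]{BMS}.

\begin{theorem}\label{t:V}
The Hasse principle and weak approximation hold for $\V$. If $\V$ has a
rational point, then its rational points are Zariski dense.
\end{theorem}

The dimension of the fibres makes no difference to our argument. In
\S\ref{s:fib} we prove the following statement, which contains
\cite[Thm.~1.4]{BMS}.

\begin{theorem}\label{t:quad}
Let $X$ be a smooth, proper, geometrically integral variety over $\QQ$, and
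let $\pi:X\to\PP^1_\QQ$ be a morphism whose generic fibre is a smooth quadric
of positive dimension. Suppose that each fibre which is not geometrically
integral lies above a point of $\PP^1(\QQ)$. Then $Y(\QQ)$ is dense in
$X(\A)^{\Br}$ for every dense open subset $Y\subset X$.
\end{theorem}

Theorem \ref{t:main} follows at once. Indeed, a singular conic over $\QQ$ has
a rational singular point. Hence $X(\QQ)$ and $X(\A)^{\Br}$ are non-empty,
and so every dense open subset of $X$ has a rational point.

\medskip

The earlier proofs known to us all depend on higher order Fourier analysis.
The one in \cite{BMS} quotes Matthiesen's asymptotic formula \cite{M1,M2} for
correlations of representation functions. The shortest, due to Harpaz,
Skorobogatov and Wittenberg \cite{HSW}, quotes instead the theorem of Green,
Tao and Ziegler on simultaneous prime values of linear forms. Both inputs
rest on a transference principle \cite{GT1}, on the equidistribution theory
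of nilsequences \cite{GT2} and on the inverse theorem for the Gowers norms
\cite{GTZ}, three papers which together exceed three hundred pages. The same
machinery underlies the extensions in \cite{BM} and \cite{HW}, and the recent
work of Achenjang and Woo \cite{AW}, which allows one degenerate fibre over
an imaginary quadratic field. We do not recover these extensions, nor the
results of \cite{HSW} on fields of higher degree.

We replace this machinery by the two lemmas and one proposition proved in
\S\ref{s:corr}. As in \cite{BMS}, the task is to evaluate a sum
$\sum_\bu\prod_iR_i(l_i(\bu))$, where the $l_i$ are linear forms. For us
$R_i(n)=\sum_{d\mid n}\chi_i(d)$, with $\chi_i$ a quadratic character. Very
small and very large divisors give the main term, by a lattice point count.
The other divisors give sums
\[
\sum_{d,m}\chi(d)F(dm),
\]
in which $d$ and $m$ are both large and $F(n)$ is the average of the other
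$r-1$ factors along the line $l_i(\bu)=n$. The Cauchy--Schwarz inequality
shows that such a function has nearly the same mean on the multiples of a
typical small prime $p$ as on all integers. Crucially, it shows this
uniformly for all the dilates of $F$. We may therefore assume that $p$
divides $d$, move this factor from $d$ to $m$, and then forget that $p$
divides $m$. The product $dm$ is unchanged, but the summand has been
multiplied by $\chi(p)$. Averaging over $p$ shows that the sum is small.

Apart from elementary facts, the analysis uses only the classical results
\begin{equation}\label{eq:pnt}
L(1,\chi)\neq0,\qquad
\max_{x\leq P}\Big|\sum_{p\leq x}\chi(p)\Big|\ll_{\chi,A}\frac{P}{(\log P)^{A}},
\end{equation}
for a fixed non-principal Dirichlet character $\chi$, any $A>0$ and $P\geq2$
(see \cite{Dav}). On the algebraic side we quote Hilbert reciprocity, the
Hasse--Minkowski theorem, Harari's formal lemma and the Lang--Weil estimate.
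The last of these is not needed for conic bundles.

\medskip

Several of the ingredients are borrowed. Lemma \ref{l:cs} is a form of the
generalised von Neumann inequality of Gowers \cite{Gow}; for close variants
see Frantzikinakis, Host and Kra \cite{FHK} and Grimmelt and Ter\"av\"ainen
\cite[\S3]{GrT}. Lemma \ref{l:tk} is an analogue of the dual
Tur\'an--Kubilius inequality \cite[Ch.~4]{Ell}. The insertion of a small
prime into a multiplicative sum goes back to Daboussi and K\'atai \cite{Kat}
(see also \cite{BSZ}), and Tao and Ter\"av\"ainen \cite{TT} use the sign
picked up at such a prime to make a correlation vanish. Divisor functions are
compared with short divisor sums, by means of nilsequences, in \cite{MSTT}.
The counting problem of \S\ref{s:V} is set up as in \cite[\S2]{BMS}. Finally,
\S\ref{s:fib} is the fibration argument of \cite{CSD} and \cite{HSW}, with a
local analysis close to that of \cite[\S3]{BMS}. The step that we have not
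seen elsewhere is the exchange of a prime between the two variables in
Proposition~\ref{p:bilinear}.

\section{Correlations}\label{s:corr}

Throughout this section $k$ is a positive integer and $K=2^k$. Implied
constants may depend on $k$. The letter $p$ always denotes a prime.

\begin{definition}\label{d:corr}
A function $F:\ZZ\to\RR$ is a {\em $k$-correlation} if
\[
F(n)=\frac1H\sum_{y\in\QQ}\prod_{j=1}^kg_j(y+c_jn),
\]
where $H>0$, $c_1,\dots,c_k\in\QQ$, and $g_1,\dots,g_k:\QQ\to\RR$ are
finitely supported functions such that $\sum_y|g_j(y)|^\kappa\leq H$ for all
$j$ and for $\kappa=1,\dots,2^k$.
\end{definition}

H\"older's inequality gives $|F|\leq1$. There is no condition on the size of
the $c_j$, so {\em if $F$ is a $k$-correlation then so is $n\mapsto F(dn)$,
for every integer $d$}.

For a finitely supported function $G:\ZZ\to\RR$ put
\[
\Box_k(G)=\sum_{(n,\bh)\in\ZZ\times\ZZ^k}\ \prod_{\omega\in\{0,1\}^k}
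G(n+\omega\cdot\bh).
\]

\begin{lemma}\label{l:cs}
Let $F$ be a $k$-correlation, let $Z\geq1$, and let $G:\ZZ\to\RR$ be
supported in $[1,Z]$. Then
\[
\Big|\sum_nG(n)F(n)\Big|^{K}\leq(2Z)^{K-k-1}\,\Box_k(G).
\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$ then $F$ is a constant of modulus at most
$1$ and $\Box_1(G)=(\sum_nG(n))^2$. Let $k\geq2$. Replacing $y$ by $y-c_1n$,
we may assume that $c_1=0$. The Cauchy--Schwarz inequality in $y$ removes
$g_1$ and gives
\[
\Big|\sum_nG(n)F(n)\Big|^2
\leq\frac1H\sum_y\Big(\sum_nG(n)\prod_{j=2}^kg_j(y+c_jn)\Big)^2
=\sum_{|h|\leq Z-1}\sum_nG_h(n)F_h(n).
\]
Here $G_h(n)=G(n)G(n+h)$, and $F_h$ is formed as in Definition \ref{d:corr}
from the functions $y\mapsto g_j(y)g_j(y+c_jh)$ with $2\leq j\leq k$. For
$\kappa\leq2^{k-1}$ we have
\[
\sum_y|g_j(y)g_j(y+c_jh)|^\kappa\leq\sum_y|g_j(y)|^{2\kappa}\leq H,
\]
so $F_h$ is a $(k-1)$-correlation. By H\"older's inequality in $h$ and the
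induction hypothesis,
\[
\Big|\sum_nG(n)F(n)\Big|^K\leq(2Z)^{K/2-1}(2Z)^{K/2-k}\sum_h\Box_{k-1}(G_h).
\]
The last sum is $\Box_k(G)$.
\end{proof}

\begin{lemma}\label{l:tk}
Let $F$ be a $k$-correlation, and let $P\geq2$ and $Z\geq P^{3K}$. For each
$p\leq P$ let $I_p\subset[1,Z]$ be an interval, possibly empty. Then
\[
\sum_{p\leq P}\Big|\,p\sum_{n\in I_p,\ p\mid n}F(n)-\sum_{n\in I_p}F(n)\Big|
\ll ZP^{1-1/K}.
\]
\end{lemma}

\begin{proof}
Put $\varphi_p(n)=p\one_{p\mid n}-1$. The left hand side is $\sum_nG(n)F(n)$,
where $G=\sum_{p\leq P}\pm\one_{I_p}\varphi_p$ for suitable signs. By Lemma
\ref{l:cs} it is enough to prove that $\Box_k(G)\ll Z^{k+1}P^{K-1}$.

Expand $\Box_k(G)$ as a sum over $K$-tuples $\bp=(p_\omega)$ of primes up to
$P$. Up to sign, the term indexed by $\bp$ is the sum of
\[
\Phi_\bp(n,\bh)=\prod_\omega\varphi_{p_\omega}(n+\omega\cdot\bh)
\]
over the integer points of the polytope in $[-Z,Z]^{k+1}$ defined by the
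conditions $n+\omega\cdot\bh\in I_{p_\omega}$. Let
$Q=\prod_\omega p_\omega\leq P^K$. Then $|\Phi_\bp|\leq Q$, and $\Phi_\bp$
has period $Q$ in each variable. Write $\mu(\bp)$ for its mean value, and
tile $\RR^{k+1}$ by cubes of side $Q$. The boundary of the polytope lies in
$2K$ hyperplanes, so the cubes which meet it contain $O(QZ^k)$ integer
points. The term indexed by $\bp$ is therefore
$O(|\mu(\bp)|Z^{k+1}+Q^2Z^k)$, whence
\[
\Box_k(G)\ll Z^{k+1}\sum_\bp|\mu(\bp)|+P^{3K}Z^k.
\]
The last term is at most $Z^{k+1}$.

By the Chinese remainder theorem, $\mu(\bp)$ is a product of means modulo the
distinct primes $p$ that occur in $\bp$. If $p$ occurs just once, its factor
is $0$. Suppose that it occurs $j\geq2$ times. Any two of the forms
$n+\omega\cdot\bh$ are linearly independent modulo $p$. Moreover
$|\varphi_p|$ is bounded by $p$ and has mean at most $2$. Hence the factor at
$p$ has modulus at most $4p^{j-2}$, and the sum of this bound over $p\leq P$
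is at most $4P^{j-1}$. Now sort the tuples $\bp$ according to the partition
of $\{0,1\}^k$ into the sets on which $p_\omega$ takes a given value. A
partition with $b\geq1$ parts contributes at most $4^bP^{K-b}$ to
$\sum_\bp|\mu(\bp)|$. This sum is therefore $O(P^{K-1})$, as required.
\end{proof}

The next estimate takes the place of the inverse theorem.

\begin{proposition}\label{p:bilinear}
Let $\chi$ be a real non-principal Dirichlet character and let $\delta,A>0$.
Let $F$ be a $k$-correlation such that $F(n)=0$ unless $\chi(n)=1$. Then, for
$N\geq2$ and $D=N^\delta$,
\[
\sum_{\substack{dm\leq N\\ d,m>D}}\chi(d)F(dm)
\ll_{\chi,\delta,A}\frac{N}{(\log N)^A}.
\]
\end{proposition}

\begin{proof}
Let $P=D^{1/(3K)}$. We may assume that $N$ is large, so that $P\geq2$. For
positive integers $d,m$ put $w(d,m)=\chi(d)F(dm)\one_{dm\leq N}$, and let
\[
T(x,y)=\sum_{d>x,\ m>y}w(d,m).
\]
We have to estimate $T(D,D)$. The identity $w(pd,m)=\chi(p)w(d,pm)$ gives two
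expressions for the same quantity:
\begin{equation}\label{eq:swap}
T_p:=p\sum_{\substack{d>D,\ m>D\\ p\mid d}}w(d,m)
=\chi(p)\,p\sum_{\substack{d>D/p,\ m>pD\\ p\mid m}}w(d,m).
\end{equation}
We remove the divisibility condition from each of them by Lemma \ref{l:tk}.

In the first, fix $m$ with $D<m\leq N/D$. The hypothesis on $F$ gives
$\chi(d)F(dm)=\chi(m)F(dm)$, so the character may be taken outside the sum
over $d$. Apply the lemma to the $k$-correlation $d\mapsto F(dm)$, with
$Z=N/m\geq P^{3K}$ and $I_p=(D,N/m]$. Summing over $m$, we obtain
\[
\sum_{p\leq P}|T_p-T(D,D)|\ll P^{1-1/K}N\log N.
\]
In the second, fix $d\leq N/D$. Apply the lemma to $m\mapsto F(dm)$, with
$Z=N/d\geq P^{3K}$, taking $I_p=(pD,N/d]$ if $d>D/p$ and $I_p=\emptyset$
otherwise. Summing over $d$, we obtain
\[
\sum_{p\leq P}|T_p-\chi(p)T(D/p,pD)|\ll P^{1-1/K}N\log N.
\]
On combining these bounds and changing the order of summation, we find that
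\[
T(D,D)\sum_{p\leq P}1
=\sum_{d,m}w(d,m)\sum_{\substack{p\leq P\\ D/d<p<m/D}}\chi(p)
+O(P^{1-1/K}N\log N).
\]
The inner sum on the right is $O(P(\log P)^{-A-2})$ by \eqref{eq:pnt}, and
$\sum_{d,m}|w(d,m)|\ll N\log N$. Since $\sum_{p\leq P}1\gg P/\log P$ and $P$
is a fixed power of $N$, the result follows.
\end{proof}

\section{Arithmetic of $\V$}\label{s:V}

We write $(a,b)_v\in\{\pm1\}$ for the Hilbert symbol at a place $v$ of $\QQ$.
It is locally constant in $b\in\QQ_v^*$. For $a,b\in\QQ^*$ it equals $1$ for
almost all $v$, and Hilbert reciprocity states that $\prod_v(a,b)_v=1$.
Theorems \ref{t:V} and \ref{t:quad} will both be deduced from the following
result.

\begin{proposition}\label{p:norm}
Let $a_1,\dots,a_r\in\QQ^*$, and let $f_1,\dots,f_r\in\QQ[u_1,u_2]$ be
non-zero, pairwise non-proportional linear forms. There is a finite set of
places $S_0$ with the following property. Let $S\supset S_0$ be finite, and
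for $v\in S$ let $\bu^{(v)}\in\QQ_v^2$ be a point at which no $f_i$ vanishes.
Suppose that
\begin{equation}\label{eq:hyp}
\prod_{v\in S}(a_i,f_i(\bu^{(v)}))_v=1,\quad i=1,\dots,r.
\end{equation}
Then there exists $\bu\in\QQ^2$, as close as we wish to $\bu^{(v)}$ for every
$v\in S$, such that $(a_i,f_i(\bu))_p=1$ for all $i$ and all $p\notin S$.
\end{proposition}

\begin{proof}
We discard the indices for which $a_i$ is a square. If none remain, the claim
is weak approximation in $\QQ^2$. After making a linear change of variables
and multiplying the $a_i$ and $f_i$ by squares, we may assume that each $a_i$
and both coefficients of each $f_i$ are non-zero integers. Let $S_0$ consist
of $\infty$, the primes up to a bound $p_0(r)$ to be chosen below, and the
primes which divide $2a_1\cdots a_r$, a coefficient of some $f_i$, or the
determinant of two distinct forms $f_i,f_j$. Multiplying all the $\bu^{(v)}$
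by one rational square, we may assume that $\bu^{(p)}\in\ZZ_p^2$ for $p\in S$.

Choose $\bu_0\in\ZZ^2$, $\ve>0$ and a positive multiple $M$ of
$4a_1\cdots a_r$, whose prime factors are exactly the primes in $S$, so that
\[
\Omega_p=\bu_0+M\ZZ_p^2\quad(p\in S),\qquad
\Omega_\infty=\bu^{(\infty)}+[-\ve,\ve]^2
\]
are neighbourhoods of the $\bu^{(v)}$ as small as the approximation demands.
We also take them so small that $f_i/f_i(\bu^{(p)})$ is the square of a unit
on $\Omega_p$, and $f_i/f_i(\bu^{(\infty)})$ is positive on $\Omega_\infty$.
Implied constants may depend on all of these data. Let $B$ be a large perfect
square congruent to $1$ modulo $M$, and put
\[
\cU=(\bu_0+M\ZZ^2)\cap B\Omega_\infty.
\]
This is a product $\cU_1\times\cU_2$ of two progressions with difference $M$,
each having $\asymp B$ terms. If $\bu\in\cU$, then $\bu/B$ lies in $\Omega_v$
for every $v\in S$ and gives the same Hilbert symbols as $\bu$. So it is
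enough to find $\bu\in\cU$ whose symbols outside $S$ are trivial.

Let $l_i=f_i/\lambda_i$, where
$\lambda_i=\pm\prod_{p\in S}p^{\val_pf_i(\bu^{(p)})}$ has the sign of
$f_i(\bu^{(\infty)})$. For $\bu\in\cU$ the value $l_i(\bu)$ is a positive
integer coprime to $M$, and $l_i(\bu)\asymp B$. Let $\chi_i$ be the real
character modulo $M$ such that $\chi_i(p)=(\frac{a_i}{p})$ for $p\notin S$.
It is non-principal because $a_i$ is not a square. For $\bu\in\cU$ we have
\begin{equation}\label{eq:symbol}
(a_i,f_i(\bu))_p=\chi_i(p)^{\val_pl_i(\bu)},\quad p\notin S.
\end{equation}
Take the product over $p\notin S$. Hilbert reciprocity and \eqref{eq:hyp}
give
\begin{equation}\label{eq:one}
\chi_i(l_i(\bu))=1,\quad\bu\in\cU.
\end{equation}
The function $R_i(n)=\sum_{d\mid n}\chi_i(d)$ is multiplicative, and
$R_i(p^\nu)=0$ when $\chi_i(p)^\nu=-1$. In view of \eqref{eq:symbol}, it
suffices to show that
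\[
\cN(B)=\sum_{\bu\in\cU}\prod_{i=1}^rR_i(l_i(\bu))
\]
is non-zero for large $B$.

\medskip

We begin by shortening the divisor sums. Let $N\asymp B$ be the largest value
taken by any $l_i$ on $\cU$, and let $D=N^{1/(4r)}$. Suppose that
$n=l_i(\bu)=dm$ with $\bu\in\cU$. Then $\chi_i(d)=\chi_i(m)$ by
\eqref{eq:one}, and for large $B$ at most one of $d,m$ is $\leq D$. For such
$n$ we therefore have
\[
R_i(n)=R_i^\sharp(n)+\sum_{\substack{dm=n\\ d,m>D}}\chi_i(d),
\quad\text{where}\quad
R_i^\sharp(n)=2\sum_{\substack{d\mid n\\ d\leq D}}\chi_i(d).
\]
Replace $R_1,\dots,R_r$ in $\cN(B)$ by $R_1^\sharp,\dots,R_r^\sharp$, one at
a time. The error at the $i$th step is
\begin{equation}\label{eq:error}
\sum_{\substack{dm\leq N\\ d,m>D}}\chi_i(d)F_i(dm),
\end{equation}
with
\[
F_i(n)=\sum_{\substack{\bu\in\QQ^2\\ l_i(\bu)=n}}
\one_{\cU_1}(u_1)\one_{\cU_2}(u_2)\prod_{j\neq i}W_j(l_j(\bu)).
\]
Here $W_j$ is $R_j^\sharp$ for $j<i$ and $R_j$ for $j>i$, restricted to the
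integers in $[1,N]$ and extended by zero to $\QQ$.

Take $y=u_1$ and $n=l_i(\bu)$ as coordinates on $\QQ^2$. None of the $r+1$
forms $u_1$, $u_2$ and $l_j$ ($j\neq i$) is proportional to $l_i$, so each is
a non-zero multiple of $y+cn$ for some $c\in\QQ$. We also have
$\#\cU_1,\#\cU_2\ll N$ and $|W_j|\leq2\tau$, where the divisor function
$\tau$ satisfies the elementary bound
$\sum_{n\leq N}\tau(n)^\kappa\ll_\kappa N(\log N)^{2^\kappa-1}$. It follows
that, for large $B$, the function $F_i/H$ is an $(r+1)$-correlation, where
$H=N(\log N)^C$ and $C$ depends only on $r$. By \eqref{eq:one} it vanishes
unless $\chi_i(n)=1$. Proposition \ref{p:bilinear}, with $A=C+1$, now shows
that \eqref{eq:error} is $O(B^2/\log B)$.

Next we expand the product of the $R_i^\sharp$. Only tuples
$\bd=(d_1,\dots,d_r)$ with $d_i\leq D$ and $(d_i,M)=1$ contribute, and for
these $d_i\mid l_i(\bu)$ is equivalent to $d_i\mid f_i(\bu)$. Let $\rho(\bd)$
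be the density in $\ZZ^2$ of the lattice on which $d_i\mid f_i(\bu)$ for all
$i$. After fewer than $d_1\cdots d_r$ terms are deleted from each of $\cU_1$
and $\cU_2$, the set $\cU$ is exactly equidistributed modulo $d_1\cdots d_r$.
Hence the lattice contains $\rho(\bd)\#\cU+O(BD^r)$ points of $\cU$. These
errors total $O(BD^{2r})=O(B^{3/2})$, and so
\begin{equation}\label{eq:asymp}
\cN(B)=2^r\,\mathfrak{S}(D)\,\#\cU+O(B^2/\log B),
\end{equation}
where
\[
\mathfrak{S}(D)=\sum_{d_1,\dots,d_r\leq D}\theta(\bd),\qquad
\theta(\bd)=\rho(\bd)\prod_{i=1}^r\chi_i(d_i).
\]

\medskip

Since $\#\cU\gg B^2$, it remains to show that $\mathfrak{S}(D)$ has a
non-zero limit as $D\to\infty$. Write
$p^\bnu=(p^{\nu_1},\dots,p^{\nu_r})$ and $|\bnu|=\nu_1+\dots+\nu_r$. By the
Chinese remainder theorem $\theta$ is multiplicative, meaning that
$\theta(\bd)$ is the product of its values at the $p$-parts of $\bd$. Define
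a multiplicative function $\gamma$ by the identities of formal power series
\begin{equation}\label{eq:euler}
\sum_\bnu\gamma(p^\bnu)\bz^\bnu
=\prod_{i=1}^r\Big(1-\frac{\chi_i(p)z_i}{p}\Big)\sum_\bnu\theta(p^\bnu)\bz^\bnu.
\end{equation}
Then $\theta$ is the Dirichlet convolution, in $r$ variables, of $\gamma$
with $\prod_i\chi_i(m_i)/m_i$. Thus
\begin{equation}\label{eq:conv}
\mathfrak{S}(D)=\sum_{\bq\in\ZZ_{>0}^r}\gamma(\bq)
\prod_{i=1}^r\sum_{m\leq D/q_i}\frac{\chi_i(m)}{m}.
\end{equation}
For $p\in S$ the series \eqref{eq:euler} equals $1$. For $p\notin S$ the
forms $f_i$ are non-zero and pairwise independent modulo $p$. Hence
$\rho(p^\bnu)=1/p$ if $|\bnu|=1$, and
$\rho(p^\bnu)\leq p^{-\max(2,\nu_1,\dots,\nu_r)}$ if $|\bnu|\geq2$. So the
linear terms in \eqref{eq:euler} cancel, and
\[
\sum_{\bnu\neq\mathbf{0}}|\gamma(p^\bnu)|
\ll_r p^{-2}+\sum_{j\geq2}(j+1)^rp^{-j}\ll_r p^{-2},
\]
with constants depending on $r$ alone. We can therefore fix $p_0(r)$ so that
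the sum of $|\gamma(\bq)|$ over $\bq\neq(1,\dots,1)$ is at most $1/2$. Then
$\sum_\bq\gamma(\bq)\geq1/2$. The sums over $m$ in \eqref{eq:conv} are
bounded, so dominated convergence and \eqref{eq:pnt} give
\[
\lim_{D\to\infty}\mathfrak{S}(D)
=\prod_{i=1}^rL(1,\chi_i)\sum_\bq\gamma(\bq)\neq0.
\]
By \eqref{eq:asymp}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:V}]
Suppose that we are given a point of $\V(\QQ_v)$ for every $v$, with image
$\bu^{(v)}\in\QQ_v^s$, and a finite non-empty set $\Sigma$ of places at which
to approximate. The projection of \eqref{eq:V} to $\AA^s_\QQ$ is smooth, and
its non-empty fibres are products of smooth affine conics, which satisfy the
Hasse principle and weak approximation. By the implicit function theorem it
is enough to find $\bu\in\QQ^s$, close to $\bu^{(v)}$ for $v\in\Sigma$, such
that $(a_i,f_i(\bu))_v=1$ for all $i$ and all $v$.

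Choose $\bb\in\QQ^s$ close to $\bu^{(v)}$ for $v\in\Sigma$. The set $\Sigma'$
of places at which some $(a_i,f_i(\bb))_v$ equals $-1$ is finite and disjoint
from $\Sigma$. Choose $\bc\in\QQ^s$ close to $\bu^{(v)}$ for $v\in\Sigma'$.
By avoiding finitely many hyperplanes we can make the ratios
$f_i(\bc)/f_i(\bb)$ distinct, so that the binary forms $f_i(z_1\bb+z_2\bc)$
are pairwise non-proportional. Apply Proposition \ref{p:norm} to these forms,
with $S=S_0\cup\Sigma\cup\Sigma'$, taking the local point $(0,1)$ for
$v\in\Sigma'$ and $(1,0)$ for $v\in S\setminus\Sigma'$. Every symbol in
\eqref{eq:hyp} is then $1$. The resulting point $(z_1,z_2)$ gives a vector
$\bu=z_1\bb+z_2\bc$ with the required properties.

Finally, $\V$ is smooth and geometrically integral, so $\V(\RR)$ is Zariski
dense if it is non-empty. The last assertion thus follows from weak
approximation.
\end{proof}

\section{Fibration}\label{s:fib}

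In this section we prove Theorem \ref{t:quad}. We use Harari's formal lemma
\cite[Cor.~2.6.1]{Har} in the following form \cite[Prop.~1.1]{CSk}. {\em Let
$X$ be a smooth, proper, geometrically integral variety over $\QQ$, let
$Y\subset X$ be a dense open subset and let $\cB\subset\Br(Y)$ be a finite
subgroup. Then $X(\A)^{\Br}$ lies in the closure of $Y(\A)^\cB$ in
$\prod_vX(\QQ_v)$.} Here $Y(\A)^\cB$ is the set of adelic points of $Y$
orthogonal to $\cB$.

Let $\pi:X\to\PP^1_\QQ$ be as in the theorem. Choose a coordinate $t$ for
which the fibre at infinity is a smooth quadric. Let $e_1,\dots,e_r\in\QQ$,
with $r\geq0$, be the points whose fibres are not geometrically integral.
Diagonalising the generic fibre, we find a dense open set
$U\subset\AA^1_\QQ\setminus\{e_1,\dots,e_r\}$ above which $X$ has an equation
\[
h_1(t)x_1^2+\dots+h_n(t)x_n^2=0,
\]
where $n\geq3$ and the $h_j\in\QQ[t]$ have no zeros in $U$. For each $i$
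write $h_j=(t-e_i)^{\nu_{ij}}h_{ij}$ with $h_{ij}(e_i)\neq0$. Since $n\geq3$,
we can pick $j\neq j'$ such that $\nu_{ij}+\nu_{ij'}$ is even. Put
$a_i=-h_{ij}(e_i)h_{ij'}(e_i)$.

\begin{lemma}\label{l:local}
The following holds for all sufficiently large primes $p$. Let
$t\in U(\QQ_p)$, and suppose that $(a_i,t-e_i)_p=1$ for each $i\leq r$ with
$\val_p(t-e_i)>0$. Then the fibre $X_t$ has a $\QQ_p$-point.
\end{lemma}

\begin{proof}
Suppose first that $\val_p(t-e_i)>0$ for some $i$. As $p$ is large, all the
$h_{ij}(t)$ are units, congruent to $h_{ij}(e_i)$ modulo $p$. If
$\val_p(t-e_i)$ is even, then $X_t$ is given by a diagonal form with unit
coefficients in $n\geq3$ variables, and such a form is isotropic for odd $p$.
If $\val_p(t-e_i)$ is odd, the hypothesis says that $a_i$ is a square modulo
$p$. Then $-h_j(t)h_{j'}(t)$ is a square in $\QQ_p$ for the pair $j,j'$
picked above, and the form is again isotropic.

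In the remaining case $t$ extends to a $\ZZ_p$-point of $\PP^1$ disjoint from
the sections $e_1,\dots,e_r$. After inverting finitely many primes, the
smooth locus of $\pi$ spreads out to a smooth scheme with geometrically
integral fibres over the complement of these sections. By the Lang--Weil
estimate \cite{LW}, which is uniform in such a family, the fibre above any
$\FF_p$-point has an $\FF_p$-point once $p$ is large. (For a conic bundle
these fibres are smooth conics, and the claim is elementary.) Hensel's lemma
lifts this point to $X_t(\QQ_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quad}]
To control the denominator of $t$ we use each $a_i$ twice. Choose
$e_{r+1},\dots,e_{2r}\in\QQ$ so that $e_1,\dots,e_{2r}$ are distinct, and put
$a_{r+i}=a_i$. Remove the new points from $U$, and shrink $Y$ so that it lies
above $U$. The quaternion algebras $(a_i,t-e_i)$, for $1\leq i\leq2r$,
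generate a finite subgroup $\cB\subset\Br(Y)$. By the formal lemma it is
enough to approximate a given $(M_v)\in Y(\A)^\cB$ by a point of $Y(\QQ)$ at
a finite set of places $S$, which we are free to enlarge.

Let $t_v=\pi(M_v)$. For each $i$, almost all the symbols $(a_i,t_v-e_i)_v$
equal $1$, and their product is $1$. So, for large $S$, condition
\eqref{eq:hyp} holds for the $2r$ forms $f_i=u_1-e_iu_2$ and the points
$\bu^{(v)}=(t_v,1)$. We also put into $S$ the set $S_0$ attached to these
forms, the places $2$ and $\infty$, the primes excluded by Lemma
\ref{l:local}, and the primes at which some $a_i$ or $e_i-e_{r+i}$ is not a
unit. Proposition \ref{p:norm} provides $\bu\in\QQ^2$ such that
$t=u_1/u_2\in U(\QQ)$ is as close as we wish to $t_v$ for $v\in S$, and
\[
(a_i,u_1-e_iu_2)_p=1,\quad 1\leq i\leq2r,\quad p\notin S.
\]
For $p\notin S$ and $1\leq i\leq r$ it follows that
\[
(a_i,t-e_i)_p=(a_i,u_2)_p=(a_i,t-e_{r+i})_p.
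\]
If $\val_p(t-e_i)>0$, then $t-e_{r+i}$ is a unit at $p$, and so these symbols
equal $1$. Lemma \ref{l:local} now shows that $X_t(\QQ_p)\neq\emptyset$ for
all $p\notin S$.

For $v\in S$ the morphism $\pi$ is smooth at $M_v$, so the implicit function
theorem gives a point of $X_t(\QQ_v)$ close to $M_v$. By the Hasse--Minkowski
theorem the smooth quadric $X_t$ has a rational point. It is then a rational
variety and satisfies weak approximation. Hence it has a rational point close
to $M_v$ for every $v\in S$. This point belongs to $Y$, because $Y(\RR)$ is
an open neighbourhood of $M_\infty$ in $X(\RR)$.
\end{proof}

\end{document}
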